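\documentclass[pra,aps,twocolumn]{revtex4-1}

\usepackage{amsmath}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Dynamical zeros in photoelectron spectra of a system
interacting with any number of neighbor atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-time photoelectron spectra of a system that exchanges energy
with $N$ pumped two-level atoms are analyzed at arbitrary pump
strength. Dynamical zeros of the conditional spectra are vortices in
the energy-time plane, and their net charge is determined exactly.
For identical neighbors, the charge per Rabi period is a signed count
of the zeros of the truncated exponential series. It is independent
of the pump strength and of any autoionizing levels, and it can grow
linearly with $N$. For a real Fano parameter and no autoionizing
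levels, weak resonant pumping gives at least $2N$ zeros per period,
and the number and positions of zeros under strong pumping are found.
Resonant neighbors with rationally independent Rabi frequencies give
a dense set of zeros at every pump strength. The absence of Fano
zeros is proved for identical neighbors, and sharp bounds on the
number of dynamical zeros are obtained for one neighbor.
\end{abstract}

\maketitle

\section{Introduction}

An electron can usually reach a given continuum state along several
paths, and the photoelectron spectrum records their interference.
When one path leads through an autoionizing level, the amplitudes
cancel at one energy \cite{Fano1961}. This Fano zero survives in a
strong optical field \cite{Rzazewski1981,Lambropoulos1981}. A second
path is also opened by a nearby atom that absorbs a photon and passes
its energy on by the dipole-dipole interaction. Such two-center
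ionization can be much stronger than the direct one
\cite{Najjari2010}.

Pe\v{r}ina {\it et al.} \cite{Perina2011a} solved the model with one
two-level neighbor. They found that spectra conditioned on the state
of the neighbor vanish at certain energies once per Rabi period, and
they called these points dynamical zeros. They located the zeros
analytically for weak pumping. At finite pumping they studied them
numerically, and a numerical search gave no Fano zero. The model was
later extended by an autoionizing level \cite{Perina2011b}, by a
quantized field \cite{Perinova2014}, and by a continuum at the second
atom \cite{Perina2015}. Two mutually interacting neighbors were
treated in \cite{Najjari2012}, with the ionization taken in the
lowest order and without an analysis of zeros. To our knowledge, no
criterion is available that guarantees dynamical zeros at a given
pump strength, and they have not been studied for several neighbors,
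although a molecule in a condensate has many.

Here we treat any number of neighbors and regard dynamical zeros as
phase singularities \cite{Nye1974}. Counting zeros by increments of
the phase is a classical tool for almost periodic functions
\cite{Jessen1945}. It has been used for zeros of Loschmidt amplitudes
in the momentum-time plane \cite{Vajna2015,Budich2016} and for
photoionization amplitudes as functions of energy \cite{Ji2024}. We
find that the boundary contribution can be evaluated exactly in the
present problem. It is governed by a polynomial that contains only
the Fano parameters of the neighbors, so that the net charge of the
zeros is known at all pump strengths. For identical neighbors this
polynomial is the truncated exponential series studied by Szeg\H{o}
\cite{Szego1924}.

The model is solved in Sec.~II, and its long-time spectra are given
in Sec.~III. Fano zeros are excluded in Sec.~IV. Section~V contains
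the results on dynamical zeros, and Sec.~VI concludes. Two
calculations are placed in the appendixes.

\section{Quantum model with several neighbors and its dynamics}

We keep the assumptions of \cite{Perina2011a}. The continuum of the
ionized atom $b$ is flat and extends over all energies, the pump has
a constant amplitude $\alpha_L$ and frequency $E_L$, and spontaneous
emission is neglected. The neighbors $l=1,\ldots,N$ interact with
each other only through atom $b$. In the rotating frame ($\hbar=1$)
their Hamiltonian is $A=\sum_l A_l$, where
\begin{equation}
 A_l=\Delta_l\sigma_l^\dagger\sigma_l+a_l\sigma_l^\dagger
 +a_l^*\sigma_l .
\end{equation}
Here $\sigma_l$ is the lowering operator, $\Delta_l$ is the detuning,
and $a_l=\mu_l\alpha_L$. The Rabi frequency of atom $l$ is
$\delta_l=(\Delta_l^2+4|a_l|^2)^{1/2}$.

The continuum states $|x)$ are labeled by $x=E-E_L$. They are reached
from the ground state $|0\rangle_b$ directly, with the amplitude
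$g=\mu\alpha_L$, or by energy transfer, with the amplitudes $J_l$:
\begin{align}
 H&=A+\int dx\,x|x)(x|
 +\int dx\,\big[V|x)\,{}_b\langle0|+{\rm H.c.}\big],\nonumber\\
 V&=g+\sum_l J_l\sigma_l .
 \label{H}
\end{align}
All of $g$, $a_l$, and $J_l$ are nonzero. We use the parameters
\begin{equation}
 \Gamma=\pi|g|^2,\quad \gamma_l=\pi|J_l|^2,\quad
 q_l=\frac1{p_l}=\frac{\mu_l}{\pi\mu J_l^*},
\end{equation}
which obey
\begin{equation}
 \pi gJ_l^*=p_la_l,\quad \frac{J_la_l}{g}=\gamma_lq_l,\quad
 |p_la_l|^2=\gamma_l\Gamma .
 \label{ident}
\end{equation}
The Fano parameters $q_l$ are real when all matrix elements can be
chosen real. They become complex when, for example, the pump reaches
the neighbors and atom $b$ with different phases.

In Secs.~III, V\,A, and V\,B, atom $b$ may also have $m$ autoionizing
levels $|r\rangle_b$, coupled as in \cite{Perina2011b}. The
Hamiltonian of the bound states is then
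\begin{align}
 H_B={}&A+\sum_r\Delta'_r|r\rangle_b\,{}_b\langle r|\nonumber\\
 &+\sum_r\Big[\Big(\mu'_r\alpha_L+\sum_lJ_{rl}\sigma_l\Big)
 |r\rangle_b\,{}_b\langle0|+{\rm H.c.}\Big],
\end{align}
and $V$ stands for
$(g+\sum_lJ_l\sigma_l)\,{}_b\langle0|+\sum_rV_r\,{}_b\langle r|$.
All the new constants are arbitrary. Elsewhere $m=0$ and $H_B=A$.

Let $c(t)$ be the bound part of the state, and let $d(x,t)$ be the
state vector of the neighbors that accompanies $|x)$. Then
\begin{equation}
 i\dot c=H_Bc+V^\dagger\!\int dx\,d,\qquad
 i\dot d=(x+A)d+Vc .
\end{equation}
All atoms start in their ground states, $c(0)=|0\rangle$. For a flat
continuum $\int dx\,d=-i\pi Vc$, and therefore
\begin{align}
 c(t)&=e^{-iMt}|0\rangle,\qquad M=H_B-i\pi V^\dagger V,\\
 d(x,t)&=-i\int_0^tds\,e^{-i(x+A)(t-s)}Ve^{-iMs}|0\rangle .
 \label{dsol}
\end{align}
Since $d\|c\|^2/dt=-2\pi\|Vc\|^2$, the vector $Ve^{-iMs}c(0)$ is
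square integrable for any $c(0)$. It is a finite sum of exponentials
multiplied by polynomials, so it decays exponentially.

\section{Long-time photoelectron ionization spectra}

Up to exponentially decaying terms, Eq.~(\ref{dsol}) gives
$d(x,t)=e^{-i(x+A)t}\chi(x)$, where $\chi(x)=X(x)|0\rangle$ and
\begin{align}
 X(x)&=-i\int_0^\infty ds\,e^{ixs}e^{iAs}Ve^{-iMs}\nonumber\\
 &=\sum_k|k\rangle\langle k|\,V(x+\lambda_k-M)^{-1}.
 \label{X}
\end{align}
Here $A|k\rangle=\lambda_k|k\rangle$. The vector $\chi(x)$ is
rational in $x$. It has at most $4^N(m+1)$ poles, all in the lower
half-plane. Integration by parts yields
\begin{equation}
 (x+A)X-XM=V .
 \label{Syl}
\end{equation}

The overall spectrum is $I(x)=\|\chi(x)\|^2$, and a real root of $I$
is a Fano zero. Suppose that a measurement at time $t$ finds the
neighbors of a set $\Lambda$ excited and the others in their ground
states. The conditional spectrum is then
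$I_\Lambda=|F_\Lambda|^2$, with
\begin{equation}
 F_\Lambda(x,t)=\sum_\Theta\chi_\Theta(x)\prod_l
 \langle\Lambda_l|U_l(t)|\Theta_l\rangle .
 \label{F}
\end{equation}
In this formula $U_l(t)=e^{-iA_lt}$, the sum runs over all sets
$\Theta$ of excited atoms, and $\chi_\Theta=\langle\Theta|\chi\rangle$.
The symbol $\Theta_l$ equals 1 for $l\in\Theta$ and 0 otherwise, and
similarly for $\Lambda_l$.

A dynamical zero is a real point $(x,t)$ at which $F_\Lambda=0$. Its
charge is the winding number of $F_\Lambda$ along a small
counterclockwise loop in the $(x,t)$ plane. A simple zero, i.e., one
with a nonzero Jacobian, has charge $\pm1$. In lower bounds on the
number of zeros, a zero of charge $\pm k$ with $k>1$ is counted $k$
times. Such bounds are trivial if the zeros are not isolated, so we
assume isolated zeros whenever charges are used.

For identical neighbors we omit the index $l$. The evolution then
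stays in the symmetric subspace \cite{Dicke1954}, where
$\lambda_k=\lambda_0+k\delta$ for $k=0,\ldots,N$. The amplitude
$F_\Lambda$ depends only on $j=|\Lambda|$, and it is
$e^{-i\lambda_0t}$ times a polynomial of degree at most $N$ in
$e^{-i\delta t}$. We denote by $Z_j$ the number of zeros in one Rabi
period $T=2\pi/\delta$ and by $Q_j$ their net charge.

We need the form of $\chi$ at large $|x|$. It follows from the Taylor
series of
$\psi_\Theta(s)=\langle\Theta|e^{iAs}Ve^{-iMs}|0\rangle$. Each factor
$A$ or $M$ adds at most one excitation to the neighbors, and $V$ adds
none. For $|\Theta|=n$, the series thus begins with $s^n$, and in
this order every factor has to add an excitation. No such factor
moves atom $b$ out of $|0\rangle_b$. By Eq.~(\ref{ident}), the
relevant parts of $A$ and $M$ are
\begin{equation}
 A_+=\sum_la_l\sigma_l^\dagger,\qquad
 M_+=\sum_la_l(1-ip_l)\sigma_l^\dagger .
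\end{equation}
They commute, so that
$\psi_\Theta=g\prod_{l\in\Theta}(-p_la_ls)[1+O(s)]$. Termwise
integration in Eq.~(\ref{X}) gives the Laurent expansion
\begin{equation}
 \chi_\Theta(x)=\frac{g\,n!}{x^{n+1}}\prod_{l\in\Theta}(-ip_la_l)
 \Big[1+\frac{\kappa_\Theta}{x}+O(x^{-2})\Big].
 \label{asym}
\end{equation}
The leading term contains neither the detunings nor the parameters of
the autoionizing levels.

The constants $\kappa_\Theta$ are calculated in Appendix~A for $m=0$
and resonant pumping ($\Delta_l=0$). For real $q_l$ the result is
$\im\kappa_\Theta=-\rho_\Theta$, where
\begin{align}
 \frac{\rho_\Theta}{n+1}={}&\Gamma+\frac{n+2}{2}\sum_l\gamma_l
 \nonumber\\
 &+\frac{n+2}{3}\sum_{l\in\Theta}\gamma_l(q_l^2-1).
 \label{rho}
\end{align}

\section{Absence of Fano zeros}

We consider identical neighbors and $m=0$. Let $S=\sum_l\sigma_l$,
and let $|n\rangle$ be the symmetric state with $n$ excitations, so
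that $S|n\rangle=s_n|n-1\rangle$ with $s_n^2=n(N-n+1)$. The matrix
$M$ is tridiagonal in this basis. With $\omega=1-ip$,
\begin{equation}
 M_{nn}=n\Delta-i\Gamma-i\gamma s_n^2,\qquad
 M_{n+1,n}=a\omega s_{n+1}.
\end{equation}

Suppose that $X|0\rangle=0$ at a real $x$. If $\omega=0$,
Eq.~(\ref{Syl}) applied to $|0\rangle$ gives $g=0$, which is
excluded. If $\omega\neq0$, Eq.~(\ref{Syl}) applied to $|n\rangle$
expresses $X|n+1\rangle$ through $X|n\rangle$, $X|n-1\rangle$, and
$V|n\rangle$. By induction, $X_{n'n}=0$ for $n'\ge n$. We put
\begin{equation}
 f_n=\frac{as_n}{g}X_{n-1,n},\qquad
 f'_n=\frac{a^2s_{n-1}s_n}{g}X_{n-2,n},
\end{equation}
with $f_0=f_{N+1}=f'_1=f'_{N+1}=0$.

The diagonal elements of Eq.~(\ref{Syl}) read
$f_n-\omega f_{n+1}=1$ for $n=0,\ldots,N$. As $\omega\ne1$, they
imply
\begin{equation}
 \omega^nf_n=iq(1-\omega^n),\qquad \omega^{N+1}=1 .
 \label{fn}
\end{equation}
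The elements $(n-1,n)$ read
\begin{equation}
 (x-\Delta+i\Gamma+i\gamma s_n^2)f_n+f'_n-\omega f'_{n+1}
 =\gamma qs_n^2 .
\end{equation}
We multiply this relation by $\omega^n$ and sum over $n=1,\ldots,N$.
The terms with $f'$ cancel. Using Eq.~(\ref{fn}),
$\sum_n(1-\omega^n)=N+1$, and $\sum_ns_n^2=N(N+1)(N+2)/6$, we obtain
\begin{equation}
 x=\Delta-i\Gamma-i\gamma N(N+2)/6 .
\end{equation}
This value is not real. Hence \emph{the overall spectrum is strictly
positive for any number of identical neighbors, any nonzero pump
amplitude, any detuning, and any complex $q$.} For $N=1$ this proves
what the numerical search in \cite{Perina2011a} indicated.

\section{Dynamical zeros}

\subsection{Net charge at arbitrary pumping}

The neighbors may now be different, and $m$ is arbitrary. By
Eq.~(\ref{asym}), $xF_\Lambda\to gF^0$ for $x\to\pm\infty$, locally
uniformly in complex $t$, where
\begin{equation}
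 F^0(t)=\prod_l\langle\Lambda_l|U_l(t)|0\rangle .
\end{equation}
The factor of an atom $l\in\Lambda$ vanishes at the multiples of
$2\pi/\delta_l$. The factor of an atom $l\notin\Lambda$ has real
zeros only if $\Delta_l=0$, namely at the odd multiples of
$\pi/\delta_l$. We call the real zeros $t_*$ of $F^0$ nodal times,
and we denote by $R=R(t_*)$ the set of atoms whose factors vanish at
$t_*$.

For $l\in R$, the number $b_l=\langle\Lambda_l|U_l(t_*)|1\rangle$ has
unit modulus. Since $A_l|0\rangle=a_l|1\rangle$,
\begin{equation}
 \langle\Lambda_l|U_l(t_*+\tau)|0\rangle=-ia_lb_l\tau+O(\tau^2).
\end{equation}
We set $\tau=u/x$ in Eq.~(\ref{F}). The term with a set $\Theta$ is
then of order $x^{-1-|R|-|\Theta\setminus R|}$, so only the subsets
of $R$ contribute in the leading order. This gives
\begin{equation}
 x^{1+|R|}F_\Lambda(x,t_*+u/x)=C\,[P_R(u)+O(1/x)]
 \label{local}
\end{equation}
for bounded complex $u$, with a constant $C\neq0$ and
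\begin{align}
 P_R(u)&=\sum_{\Theta\subset R}|\Theta|!\,u^{|R|-|\Theta|}
 \prod_{l\in\Theta}p_l\nonumber\\
 &=\int_0^\infty ds\,e^{-s}\prod_{l\in R}(u+p_ls).
 \label{P}
\end{align}
The zero of $F^0$ at $t_*$ has order $|R|$. By Hurwitz's theorem, it
splits into $|R|$ complex zeros $t_*+u/x+o(1/x)$ of $F_\Lambda$,
where $u$ runs over the roots of $P_R$. We define the index
\begin{equation}
 \iota(R)=\sum_{P_R(u)=0}\sgn\im u ,
\end{equation}
counting the roots with their multiplicities.

Take two times $t_1<t_2$ that are not nodal and at which no dynamical
zero occurs. Assume that no polynomial $P_R$ belonging to this
interval has a real root. Then there is no dynamical zero at large
$|x|$. The net charge $Q$ equals the increment of
$\arg F_\Lambda/2\pi$ around the rectangle $|x|\le L$,
$t_1\le t\le t_2$, for $L\to\infty$.

On a side $t=t_i$, the function $F_\Lambda$ is rational, falls off as
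$1/x$, and has all its poles in the lower half-plane. If $\nu(t_i)$
is the number of its zeros in the upper half-plane, its phase grows
by $\pi[2\nu(t_i)+1]$ along the real axis. These two sides contribute
$\nu(t_1)-\nu(t_2)$.

On the sides $x=\pm L$, we replace the real $t$ axis by a path that
passes below each nodal time along a small fixed semicircle. The
phase increments along this path have the same limit on both sides,
namely that of $F^0$. The increment along the real axis is smaller by
$2\pi n_\pm$, where $n_\pm$ is the number of zeros enclosed between
the path and the axis. These two sides thus contribute $n_--n_+$. A
zero $t_*+u/x$ lies below the axis for $x=-L$ if $\im u>0$, and for
$x=L$ if $\im u<0$. Therefore
\begin{equation}
 Q=\sum_{t_1<t_*<t_2}\iota[R(t_*)]+\nu(t_1)-\nu(t_2),
 \label{index}
\end{equation}
where $0\le\nu<4^N(m+1)$.

\emph{Apart from a bounded end term, the net charge is a sum of
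indices that depend only on the Fano parameters of the neighbors.}
Equation~(\ref{index}) is exact at every pump strength.

As a first application, let all ratios of the Rabi frequencies be
irrational and let all $q_l$ be nonreal. Each nodal time $t_*>0$ then
belongs to one atom, for which $P_R=u+p_l$ and $\iota=\sgn\im q_l$.
Hence
\begin{equation}
 \lim_{t_2\to\infty}\frac{Q}{t_2-t_1}
 =\frac1{2\pi}\sum_{l\in\Lambda'}\delta_l\,\sgn\im q_l ,
 \label{rate}
\end{equation}
where $\Lambda'$ consists of $\Lambda$ and of all resonantly pumped
atoms. The modulus of this expression is a lower bound on the number
of dynamical zeros per unit time.

\subsection{Identical neighbors}

For identical neighbors and $|R|=j$, Eq.~(\ref{P}) becomes
\begin{equation}
 P_R(u)=j!\,p^je_j(qu),\qquad e_j(z)=\sum_{n=0}^j\frac{z^n}{n!}.
\end{equation}
The zeros of $e_j$ are simple, because $e_j-e_j'=z^j/j!$. The same
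relation gives
\begin{equation}
 e^ve_j(-v)=1+\frac{(-1)^j}{j!}\int_0^vds\,s^je^s .
 \label{ej}
\end{equation}
Thus $e_j$ has no real zero for even $j$ and one negative zero for
odd $j$. The index is
\begin{equation}
 \iota_j=\sum_{e_j(z)=0}\sgn\im(z/q).
\end{equation}

The function $\nu(t)$ has the period $T$, so the end term in
Eq.~(\ref{index}) cancels over one period. Off resonance, a period
contains one nodal time, with $|R|=j$. On resonance there is a second
one, with $|R|=N-j$. Consequently,
\begin{equation}
 Z_j\ge|Q_j|,\qquad
 Q_j=\begin{cases}\iota_j,&\Delta\ne0,\\
 \iota_j+\iota_{N-j},&\Delta=0.\end{cases}
 \label{Qj}
\end{equation}
This holds whenever none of the numbers $z/q$ is real, which excludes
only finitely many values of $\varphi=\arg q$. \emph{The charge per
period does not depend on the pump strength, on $\gamma$ and $|q|$,
or on the autoionizing levels.} Since $\iota_j$ has the parity of
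$j$, dynamical zeros are unavoidable for odd $j$ off resonance and
for odd $N$ on resonance.

For large $j$ we use Szeg\H{o}'s theorem \cite{Szego1924}. Let
$r(\theta)\in(0,1]$ solve $r\exp(1-r\cos\theta)=1$. The theorem
states that the fraction of zeros of $e_j$ with
$\theta_1<\arg z<\theta_2$ tends to the increment of
$[\theta-r(\theta)\sin\theta]/2\pi$ between $\theta_1$ and
$\theta_2$. Applied to the half-plane
$\varphi<\arg z<\varphi+\pi$, it gives
\begin{equation}
 \lim_{j\to\infty}\frac{\iota_j}{j}
 =\frac{r(\varphi)+r(\varphi+\pi)}{\pi}\sin\varphi .
 \label{Szego}
\end{equation}
The limit is nonzero for every nonreal $q$. On resonance and for
nonexceptional $\varphi$, every conditional spectrum therefore has at
least of order $N$ zeros per period, at every pump strength. For
imaginary $q$ we have $r=1/e$, and the bound is $[2/(\pi e)+o(1)]N$.

\subsection{Weak and strong resonant pumping}

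We continue with identical neighbors and take $m=0$ and $\Delta=0$.
The pump amplitude is varied at fixed $N$, $\gamma$, and $q$.

The case of real $q$ needs an additional step, because $P_R$ has a
real root for odd $|R|$. The nonreal roots form conjugate pairs and
cancel in $n_--n_+$. Appendix~B shows that the zero belonging to the
real root lies strictly on one side of the real $t$ axis, and on the
same side for $x\to+\infty$ and $x\to-\infty$. Thus $Q_j=0$ for real
$q$ at all pump strengths, and zeros have to be detected by the
winding at finite $x$.

Let $W(x)$ be the increment of $\arg F_\Lambda/2\pi$ over one period
at fixed $x$. The net charge between $x_1$ and $x_2>x_1$ is
$W(x_2)-W(x_1)$. For weak pumping, $a$, $g$, and $\delta$ are of
order $\epsilon\to0$, and $M=-i\gamma S^\dagger S+O(\epsilon)$. In
the symmetric subspace, the unperturbed matrix has the simple
eigenvalue 0. The perturbation shifts it to
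$\lambda_M=O(\epsilon^2)$, which is nonreal because $V$ is
invertible. The eigenvector is
$|0\rangle+a\omega(i\gamma s_1)^{-1}|1\rangle+O(\epsilon^2)$, and $V$
maps it to $-iqg|0\rangle+O(\epsilon^2)$. The remaining spectral
components of $|0\rangle$ are $O(\epsilon)$. For $x=O(\epsilon)$,
Eq.~(\ref{X}) therefore gives
\begin{equation}
 \langle k|\chi(x)\rangle
 =\frac{-iqg\langle k|0\rangle+O(\epsilon^2)}
 {x+\lambda_k-\lambda_M}+O(\epsilon).
\end{equation}

At $x=-\lambda_k$, the $k$th component is at least of order
$1/\epsilon$ and the others are $O(1)$. We take $k=0$ and $k=N$, for
which $\lambda_k=\mp N\delta/2$ and
$|\langle\Lambda|k\rangle|=|\langle k|0\rangle|=2^{-N/2}$. One
exponential $e^{-i\lambda_kt}$ then dominates $F_\Lambda$, so that
$W(\pm N\delta/2)=\pm N/2$. The three intervals separated by these
two energies carry the charges $-N/2-W(-\infty)$, $N$, and
$W(\infty)-N/2$. As $W(\infty)-W(-\infty)=Q_j$, we obtain
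\begin{equation}
 Z_j\ge2N-Q_j .
 \label{weak}
\end{equation}
In particular, \emph{for real $q$ and sufficiently weak resonant
pumping, every conditional spectrum has at least $2N$ dynamical zeros
per period.}

For strong pumping, $\Gamma\to\infty$ and $|a|^2=|q|^2\gamma\Gamma$.
We put $\xi=x+i\Gamma$ and allow complex $x$ in the strip
$|\im x|<\Gamma/2$. With $\eta=a/\xi$, we then have
$\eta^2=O(1/\xi)$ uniformly in the strip. Equation~(\ref{Syl}) is
solved by the series
\begin{equation}
 X=\sum_{r=0}^\infty\frac{(-{\cal L})^rV}{\xi^{r+1}},\qquad
 {\cal L}Y=AY-Y(M+i\Gamma).
\end{equation}
The parts of ${\cal L}$ that change the number of excitations by
$\pm1$ are $O(a)$, the part that conserves it is $O(1)$, and
$J/g=\gamma q/a$. The series thus converges geometrically. A term of
$\chi_\Theta$ beyond the leading one contains an extra factor
$\eta^2$, $1/\xi$, or $\eta J/g$, each of which is $O(1/\xi)$. Hence
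\begin{equation}
 \chi_\Theta=\frac{g\,n!}{\xi}(-ip\eta)^n[1+O(1/\xi)].
\end{equation}

At $t=t_*+u/\xi$, each matrix element of $U_l$ equals its leading
term up to a relative error $O(\eta^2)$. On resonance, an atom in
$\Theta\setminus R$ brings one factor $\eta$ from $\chi_\Theta$ and
another from $U_l$. Equation~(\ref{local}) therefore holds with $x$
replaced by $\xi$ in the scaling and in the error term, now uniformly
in the strip. The two nodal times in a period give the complex zeros
\begin{equation}
 t=t_*+\frac{z/q}{\xi+h_z(x)},
 \label{branch}
\end{equation}
where $z$ runs over the zeros of $e_j$ and $e_{N-j}$, respectively.
These are $N$ zeros, so there are no others. The functions $h_z$ are
analytic and bounded in the strip, uniformly in $\Gamma$. By Cauchy's
estimate, $h_z'=O(1/\Gamma)$ for real $x$.

Let $\vartheta=\arg(z/q)$. For real $x$, the time in
Eq.~(\ref{branch}) is real exactly when
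\begin{equation}
 (x+\re h_z)\sin\vartheta=(\Gamma+\im h_z)\cos\vartheta .
\end{equation}
For large $\Gamma$, this equation has no solution if
$\sin\vartheta=0$. Otherwise the difference of its two sides is
strictly monotonic, and there is exactly one solution. \emph{Under
sufficiently strong pumping, the dynamical zeros in a period thus
correspond one to one to the nonreal numbers $z/q$.} They lie at
\begin{equation}
 x=\Gamma\cot\vartheta+O(1),\quad
 t=t_*+\frac{\im(z/q)}{\Gamma}+O(\Gamma^{-2}).
 \label{strong}
\end{equation}
For nonexceptional complex $q$ we get $Z_j=N$. For real $q$,
\begin{equation}
 Z_j=2\lfloor j/2\rfloor+2\lfloor(N-j)/2\rfloor .
 \label{Zstrong}
\end{equation}

For real $q$, a strong pump therefore removes all dynamical zeros of
the one-neighbor model. With $N\ge3$ it removes them from none of the
conditional spectra. For $N=j=2$, the zeros $z=-1\pm i$ place the two
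dynamical zeros at $x=\pm\Gamma+O(1)$.

\subsection{Different neighbors with real Fano parameters}

Let $N\ge2$, $m=0$, and $\Delta_l=0$, and let all $q_l$ be real. We
assume that the Rabi frequencies $\delta_l=2|\mu_l\alpha_L|$ are
linearly independent over the rationals. This is true for almost all
dipole moments and does not depend on the pump strength. We take
$\Lambda=\{1,2\}$ and choose the phases of the excited states so that
$a_l>0$. Then
\begin{equation}
 (-i)^{\Theta_l-\Lambda_l}\langle\Lambda_l|U_l(t)|\Theta_l\rangle
 \label{real}
\end{equation}
is real for real $t$. Once a common factor is removed, the first
imaginary contribution to each term of Eq.~(\ref{F}) comes from
$\im\kappa_\Theta$.

We temporarily give each $U_l$ its own time $t_l$. We put $w=1/x$ and
$t_l=wp_lv_l$ for $l=1,2$, and we let $\tau=(t_3,\ldots,t_N)$ be
small. After division by $w^3$ and by a nonzero factor that depends
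only on $\tau$, the amplitude becomes a function $G$ analytic in
$(w,v_1,v_2,\tau)$. Equation~(\ref{asym}) gives
\begin{align}
 \re G&=v_1v_2+v_1+v_2+2+O(w),\nonumber\\
 -\frac{\im G}{w}&=\rho_\emptyset v_1v_2+\rho_2v_1+\rho_1v_2
 +2\rho_{12}+O(w).
\end{align}
At $w=0$, both expressions vanish at the intersections of the
hyperbola $(v_1+1)(v_2+1)=-1$ with the line
\begin{equation}
 (\rho_2-\rho_\emptyset)v_1+(\rho_1-\rho_\emptyset)v_2
 +2(\rho_{12}-\rho_\emptyset)=0 .
 \label{line}
\end{equation}
According to Eq.~(\ref{rho}), with $\gamma_\Sigma=\sum_l\gamma_l$,
\begin{align}
 \rho_l-\rho_\emptyset&=\Gamma+2\gamma_\Sigma+2\gamma_l(q_l^2-1),\\
 \rho_{12}-\rho_\emptyset&=2\Gamma+5\gamma_\Sigma
 +4\sum_{l=1,2}\gamma_l(q_l^2-1).
\end{align}
All these coefficients are positive. The line has a negative slope,
so it crosses each branch of the hyperbola once, transversally. It
misses the origin, so $p_1v_1\neq p_2v_2$ for at least one of the two
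intersections. The implicit function theorem continues this
intersection to a solution $t_1(w,\tau)$, $t_2(w,\tau)$ of $G=0$ for
all small $w$ and $\tau$.

It remains to return to a single time. A shift of $t_l$ by
$2\pi/\delta_l$ only changes the sign of $U_l$, so the times $t_l$
live on a torus. The map
\begin{equation}
 (w,\tau,s)\mapsto(t_1,t_2,\tau)+s\,(1,\ldots,1)
\end{equation}
has the Jacobian $\pm(p_1v_1-p_2v_2)\ne0$ at the origin. It sends any
small box, with $w$ in a prescribed interval near 0 and $|s|<s_0$, to
an open subset of the torus. By Weyl's equidistribution theorem
\cite{Weyl1916}, the line $t\,(1,\ldots,1)$ spends a positive
fraction of time in this subset. Each visit lasts $2s_0$ and contains
a dynamical zero at $s=0$.

We conclude that \emph{for every pump strength there is an $x_0$ such
that every energy interval in $|x|>x_0$ contains dynamical zeros of
$I_{\{1,2\}}$, recurring at a positive mean rate.} The finite set of
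energies found for one neighbor is replaced by a dense set.

\subsection{One neighbor}

For $N=1$ and $m=0$, we have $\lambda_\pm=(\Delta\pm\delta)/2$.
Inversion of the $2\times2$ matrix in Eq.~(\ref{X}) gives
$\langle\pm|\chi\rangle=g\langle\pm|0\rangle B_\pm/D_\pm$, where
\begin{align}
 B_\pm={}&x\pm\delta+\gamma q+i\Gamma-ip\lambda_\pm,\\
 D_\pm={}&x(x\pm\delta)-\Gamma^2+i(\gamma+2\Gamma)(x+\lambda_\pm)
 \nonumber\\
 &-i\Gamma\Delta+2i|a|^2\re p .
\end{align}
Let $K=|B_+D_-|^2/|B_-D_+|^2$. The energies of dynamical zeros are
the real solutions of
\begin{equation}
 K=1\ \ (j=1),\qquad
 K=\Big(\frac{\delta+\Delta}{\delta-\Delta}\Big)^2\ \ (j=0).
 \label{one}
\end{equation}
By Sec.~IV, $B_+$ and $B_-$ have no common real root, so each
solution gives exactly one zero per period. The numerator and the
denominator of $K$ are monic polynomials of degree six. At large
$|x|$,
\begin{equation}
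 \ln K=2\delta\,(\im p)/x+O(x^{-2}),
\end{equation}
and for real $q$,
\begin{equation}
 \ln K=-\delta\,(4\gamma q+2\Gamma p-\Delta p^2)/x^2+O(x^{-3}).
 \label{tail}
\end{equation}

The identity $K\equiv1$ cannot hold for real $q$ either. It would
force the roots of $B_+D_-$ and $B_-D_+$ to agree up to complex
conjugation. The roots of $D_+$ and $D_-$ differ by a real shift, so
we would have $|\Gamma-p\lambda_+|=|\Gamma-p\lambda_-|$, i.e.,
$p\Delta=2\Gamma$. The coefficient in Eq.~(\ref{tail}) would then be
$-4\delta\gamma q\neq0$, a contradiction. Counting the degrees, we
find
\begin{equation}
 Z_j\le\begin{cases}
 6,& j=0\text{ and }\Delta\neq0,\\
 5,& j=1\text{ or }\Delta=0,\ q\text{ nonreal},\\
 4,& j=1\text{ or }\Delta=0,\ q\text{ real}.
 \end{cases}
 \label{sharp}
\end{equation}
In the second case the degree is exactly five, so at least one zero
always exists.

\emph{All three bounds are attained.} For $\Delta=0$, real $q$, and
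$\gamma=1$, the polynomial $(|B_+D_-|^2-|B_-D_+|^2)/\delta$ tends to
$-2x(x+q)(2qx^2-x+q)$ at weak pumping. Its roots are those found in
\cite{Perina2011a}. For $0<q<1/\sqrt8$ they are real and simple, and
so all four persist at a small finite pump amplitude. We fix such an
amplitude. A small imaginary part of $q$ preserves the four roots and
raises the degree to five, which adds a fifth real root.
Alternatively, we keep $q$ real and introduce a small detuning
$\Delta<0$. For $j=0$ the required value of $\ln K$ is then slightly
negative. By Eq.~(\ref{tail}), $\ln K$ approaches zero from below in
both wings, and one new root appears in each of them. This gives six
zeros, one more than the largest number reported in
\cite{Perina2011a}.

\section{Conclusions}

Spectral zeros of an ionization system have been analyzed for any
number of neighbor atoms. The net charge of the dynamical zeros obeys
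the exact relation (\ref{index}), also in the presence of
autoionizing levels. For identical neighbors with a generic nonreal
Fano parameter, it enforces a number of zeros that grows linearly
with the number of excited neighbors, at every pump strength. For a
real Fano parameter and resonant pumping, there are at least $2N$
zeros per period in a weak field, and Eqs.~(\ref{strong}) and
(\ref{Zstrong}) give their positions and number in a strong field.
Neighbors with rationally independent Rabi frequencies produce a
dense set of zeros in the spectral wings. Fano zeros have been
excluded for identical neighbors without autoionizing levels, and the
largest numbers of dynamical zeros have been determined for one
neighbor.

These results refer to a flat continuum, so for a real atom they
apply only at energies where this approximation is valid. Spontaneous
emission and direct coupling between the neighbors have not been
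included. For identical neighbors with a real Fano parameter, we have
not decided whether zeros exist at all intermediate pump strengths.

\appendix

\section{First correction at large energies}

Let $m=0$ and $\Delta_l=0$. The part of $M$ that conserves the number
of excitations is
\begin{equation}
 M_0=-i\Gamma-i\pi\sum_{k,l}J_k^*J_l\sigma_k^\dagger\sigma_l .
\end{equation}
Besides the operators $A_+$ and $M_+$, a term of order $s^{n+1}$ in
$\psi_\Theta(s)$ contains one insertion. This is either $-iM_0$ at a
time $s'\in(0,s)$, or $\sum_lJ_l\sigma_l$ in place of $g$ at $s'=s$.
The lowering parts of $A$ and $M$ first appear in the order
$s^{n+2}$.

Before the insertion, atom $l$ is in the state
$|0\rangle+\beta_l|1\rangle$, with $\beta_l=-ia_l(1-ip_l)s'$. After
the insertion it is acted on by $1+(h_l-\beta_l)\sigma_l^\dagger$,
with $h_l=-p_la_ls$. Relative to the leading term
$g\prod_{l\in\Theta}h_l$, the inserted operators thus produce the
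factors
\begin{align}
 \sigma_l&\to\beta_l(1-\Theta_l\beta_l/h_l),\nonumber\\
 \sigma_k^\dagger&\to\Theta_k/h_k,\qquad
 \sigma_k^\dagger\sigma_k\to\Theta_k\beta_k/h_k .
\end{align}
Equation~(\ref{ident}) gives $J_l\beta_l=-ig\gamma_l(q_l-i)s'$,
$\pi gJ_k^*/h_k=-1/s$, and $\beta_l/h_l=i(q_l-i)s'/s$. We write
\begin{equation}
 \Sigma_1=\sum_l\gamma_l(q_l-i),\qquad
 \Sigma_2=\sum_{l\in\Theta}\gamma_l(q_l-i)^2 .
\end{equation}
After integration over $s'$, the two parts of $M_0$ contribute
$-\Gamma s$ and $-is[n\Sigma_1/2-i(n-1)\Sigma_2/3]$. The insertion
from $V$ contributes $-is(\Sigma_1-i\Sigma_2)$. In the integral
(\ref{X}), the extra factor $-is$ turns into $(n+1)/x$. Hence
\begin{equation}
 \frac{\kappa_\Theta}{n+1}=-i\Gamma
 +(n+2)\Big(\frac{\Sigma_1}{2}-\frac{i\Sigma_2}{3}\Big),
\end{equation}
and Eq.~(\ref{rho}) follows for real $q_l$.

\section{The real root for identical neighbors}

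Let $m=0$ and $\Delta=0$, let $q$ be real, and let $|R|=j$ be odd.
Since the quantities (\ref{real}) are real, the bracket in
Eq.~(\ref{local}) has the form
$P_R(u)+[P_1(u)-iY(u)]/x+O(x^{-2})$. Here $P_1$ is a real polynomial,
and with $z=qu$,
\begin{equation}
 Y=j!\,p^j\sum_{n=0}^j\rho_nc_n,\qquad c_n=\frac{z^{j-n}}{(j-n)!},
\end{equation}
where $\rho_n$ is $\rho_\Theta$ for $|\Theta|=n$. The zero belonging
to the real root $u_0$ of $P_R$ thus has
\begin{equation}
 \im t=\frac{Y(u_0)}{P_R'(u_0)\,x^2}+O(x^{-3}).
\end{equation}
It suffices to show that $Y(u_0)\ne0$.

At the root, $z=-v<0$ and $\sum_nc_n=0$. We put $b=z^{j+1}/j!>0$ and
$y=j+v$. The recurrence $(j-n)c_n=zc_{n+1}$ implies
\begin{equation}
 \sum_n[(j-n)f(n)-zf(n-1)]c_n=-bf(-1)
\end{equation}
for any polynomial $f$. The choices $f=1$, $n+1$, and $(n+1)(n+2)$
give in turn
\begin{align}
 \sum_n(n+1)c_n&=b,\nonumber\\
 \sum_n(n+1)(n+2)c_n&=b(y+2),\\
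 \sum_nn(n+1)(n+2)c_n&=b(y^2+2j).\nonumber
\end{align}
With Eq.~(\ref{rho}) and $N\ge j$, we get
\begin{align}
 \frac1b\sum_n\rho_nc_n&=\Gamma+N\gamma\frac{y+2}{2}
 +\gamma(q^2-1)\frac{y^2+2j}{3}\nonumber\\
 &>\frac\gamma6\,[(j+v)(j-2v)+2j].
\end{align}
The last bracket is nonnegative if $v\le(j+1)/2$, because then
$j-2v\ge-1$ and $v\le j$.

For $j=1$ we have $v=1$. For $j\ge3$, Eq.~(\ref{ej}) shows that $v$
solves $\int_0^vs^je^sds=j!$. Let $k=j+1$. Jensen's inequality and
the bound $k!\le[(k+1)/2]^k\le e(k/2)^k$ yield
\begin{equation}
 \int_0^{k/2}ds\,s^je^s\ge\frac{(k/2)^k}{k}
 \exp\Big[\frac{k^2}{2(k+1)}\Big]\ge\frac{k!}{k}=j! .
\end{equation}
Thus $v\le(j+1)/2$, and $Y(u_0)\neq0$.

\end{document}
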